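# A short proof of the strength-of-convergence theorem for principal groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazlewood and an Huef proved that, for a principal groupoid, three notions coincide: $k$-times convergence in the orbit space, relative lower multiplicity at least $k$, and $k$-fold accumulation of measure along orbits. We give a short, elementary proof of their full theorem. Multiplicity gives measure accumulation by one application of Bessel's inequality. Measure accumulation gives $k$-times convergence by a covering argument that uses no representation theory.

## 1. The theorem

Throughout, $G$ is a second countable, locally compact, Hausdorff, principal groupoid with unit space $X$. For $x\in X$ and $V\subset X$ write
$$G_x=s^{-1}(x),\qquad G^V=r^{-1}(V),\qquad G_x^V=G_x\cap G^V,\qquad [x]=r(G_x).$$
*Principal* means that $r$ is injective on each $G_x$.

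We fix a right Haar system $(\lambda_x)_{x\in X}$. Thus $\lambda_x$ is a Radon measure with support $G_x$, the function $x\mapsto\int f\,d\lambda_x$ lies in $C_c(X)$ for each $f\in C_c(G)$, and right translation by $\gamma$ carries $\lambda_{r(\gamma)}$ to $\lambda_{s(\gamma)}$. Define Borel measures on $X$ by
$$\mu_x(V)=\lambda_x(G^V).$$
They may take infinite values, and we use the convention $0\cdot\infty=0$.

The algebra $C_c(G)$ is dense in $C^*(G)$. Its operations are
$$(a*f)(\gamma)=\int a(\gamma\alpha^{-1})f(\alpha)\,d\lambda_{s(\gamma)}(\alpha),\qquad f^*(\gamma)=\overline{f(\gamma^{-1})}.$$
The representation $L^x$ of $C^*(G)$ on $H_x=L^2(G_x,\lambda_x)$ is given by
$$(L^x(a)\xi)(\gamma)=\int a(\gamma\alpha^{-1})\xi(\alpha)\,d\lambda_x(\alpha)\qquad(a\in C_c(G)).$$
It is irreducible [10, Lemma 2.4].

Let $z\in X$, let $(x_n)$ be a sequence in $X$, and let $k$ be a positive integer.

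**Strength of convergence** [1, 7]. The sequence $(x_n)$ *converges $k$-times in $X/G$ to $z$* if there are $\gamma_n^1,\dots,\gamma_n^k\in G_{x_n}$ such that $r(\gamma_n^i)\to z$ for each $i$, and $\gamma_n^j(\gamma_n^i)^{-1}\to\infty$ whenever $i<j$. Tending to infinity means having no convergent subsequence, or equivalently, eventually lying outside each compact set.

**Lower multiplicity** [6]. Choose a unit vector $\eta\in H_z$ and put $\phi=\langle L^z(\cdot)\eta,\eta\rangle$. Then $M_L(L^z,(L^{x_n}))\ge k$ means that, for every weak\* neighbourhood $N$ of $\phi$ and all sufficiently large $n$, there are orthonormal $\xi_1,\dots,\xi_k\in H_{x_n}$ whose states $\langle L^{x_n}(\cdot)\xi_i,\xi_i\rangle$ lie in $N$. This definition does not depend on $\eta$.

**Theorem** (Hazlewood and an Huef [9, Theorem 6.3]). *Suppose that $[z]$ is locally closed in $X$. The following are equivalent.*

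1. *$(x_n)$ converges $k$-times in $X/G$ to $z$.*
2. *$M_L(L^z,(L^{x_n}))\ge k$.*
3. *$\liminf_n\mu_{x_n}(V)\ge k\,\mu_z(V)$ for every open neighbourhood $V$ of $z$ with $G_z^V$ relatively compact.*
4. *There is a real $R>k-1$ such that $\liminf_n\mu_{x_n}(V)\ge R\,\mu_z(V)$ for every open neighbourhood $V$ of $z$ with $G_z^V$ relatively compact.*
5. *There is a decreasing base $(W_m)_{m\ge1}$ of compact neighbourhoods of $z$ such that $\liminf_n\mu_{x_n}(W_m)>(k-1)\mu_z(W_m)$ for every $m$.*

## 2. Earlier proofs, and what is new

For free group actions, (1)⇒(2) goes back to Archbold and Deicke [1], and the full equivalence is due to Archbold and an Huef [2]. Hazlewood and an Huef [9] extended that proof to groupoids; see also [8, Chapter 3]. The versions for $C^*$-dynamical systems [3] and non-free actions [4] build on the same method. I know of no simpler proof of the theorem in the literature than the one in [9].

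That proof has two difficult implications.

**(2)⇒(3) in [9].** A bound $M$ on the measure ratios is first shown to give $M_L\le\lfloor M^2\rfloor$. Finiteness of $M_L$ then allows one to pass to an ideal of $C^*(G)$ for which the limit orbit is unique. There a second, finer trace estimate gives $M_L\le\lfloor M\rfloor$. The argument uses:

- Ramsay's Mackey–Glimm dichotomy [11];
- generalised lower semicontinuity of traces [6];
- a result on limit sets in the spectrum [2, Proposition 3.4];
- the ideals associated with open invariant sets, and invariance of multiplicity on passing to them [5].

**(5)⇒(1) in [9].** There are two cases, each with its own construction. If $M_L<\infty$, one passes to an ideal again. If $M_L=\infty$, one uses the quadratic bound.

**What is new** here is a direct proof of each of these implications.

- For (2)⇒(3), we use a test kernel whose rows have $L^2$-norm at most $1$. Bessel's inequality then gives the sharp bound at once.
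- For (5)⇒(1), we fix a compact set $K\subset G$ and the relevant limit points *before* choosing $W_m$. Limit points outside $[z]$ then contribute no measure, so the limit orbit need not be unique.

The quadratic bound, the passage to ideals, the case distinction and all the results listed above become unnecessary. Beyond the definitions in Section 1, we use only basic measure theory and topology (including the Tietze and Baire theorems) and Bessel's inequality. Neither new argument needs $[z]$ to be locally closed, which yields the extension in Section 4.

The remaining ingredients are known, and are proved here in full. The translated vectors in (1)⇒(2) come from [1, 9], and the successive choice of arrows at the end of (5)⇒(1) comes from [2]. The Baire argument in (4)⇒(5) is classical, and its conclusion is part of [7, Lemma 3.10]. Our use of Bessel's inequality is a finite form of a Hilbert–Schmidt computation that Clark and an Huef used to prove boundedness of traces [7, Proposition 4.3].

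## 3. Proof of the theorem

We record two immediate properties of the Haar system.

**(a)** The measure $\mu_x$ depends only on the orbit $[x]$, because right translation preserves ranges.

**(b)** For compact $K\subset G$, the function $u\mapsto\lambda_u(K)$ is bounded and upper semicontinuous. Indeed, it is the infimum of the functions $u\mapsto\int f\,d\lambda_u$ with $1_K\le f\in C_c(G)$.

For $f\in C_c(G)$ and $\gamma\in G_x$, define $f_\gamma\in H_x$ by
$$f_\gamma(\alpha)=f(\alpha\gamma^{-1}).$$
For a unit $u$, the vector $f_u$ is the restriction of $f$ to $G_u$, and $u\mapsto\|f_u\|$ is continuous. For $a\in C_c(G)$, right invariance gives $L^x(a)f_\gamma=(a*f)_\gamma$ and
$$\|f_\gamma\|=\|f_{r(\gamma)}\|,\qquad \langle L^x(a)f_\gamma,f_\gamma\rangle=\int (a*f)\,\bar f\,d\lambda_{r(\gamma)}.\tag{A}$$
By the definition of $L^x$ we have $(L^x(f^*)\xi)(\gamma)=\langle\xi,f_\gamma\rangle$ for $\xi\in H_x$. Hence
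$$\langle L^x(f*f^*)\xi,\xi\rangle=\|L^x(f^*)\xi\|^2=\int|\langle\xi,f_\gamma\rangle|^2\,d\lambda_x(\gamma).\tag{B}$$

Fix $g\in C_c(G)$ with $\|g_z\|=1$. Put $S=\operatorname{supp}g$ and $\phi=\langle L^z(\cdot)g_z,g_z\rangle$.

### (1)⇒(2)

Put $\xi_n^i=g_{\gamma_n^i}\in H_{x_n}$. Since $r(\gamma_n^i)\to z$, (A) and continuity of the Haar system give
$$\|\xi_n^i\|\to1,\qquad\langle L^{x_n}(a)\xi_n^i,\xi_n^i\rangle\to\phi(a)\quad(a\in C_c(G)).$$
By density of $C_c(G)$, the states of the normalised vectors converge weak\* to $\phi$.

The vector $\xi_n^i$ vanishes off $S\gamma_n^i$. If $S\gamma_n^i$ meets $S\gamma_n^j$, then $\gamma_n^j(\gamma_n^i)^{-1}$ lies in the compact set $S^{-1}S$. So $\xi_n^1,\dots,\xi_n^k$ are orthogonal for large $n$, and (2) holds.

### (2)⇒(3)

Let $V\subset X$ be any open set, and let $C\subset G_z^V$ be compact. We construct $f\in C_c(G)$ such that
$$f_\gamma=g_z\quad(\gamma\in C),\qquad\|f_\gamma\|\le1_V(r(\gamma))\quad(\gamma\in G).\tag{C}$$

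Since $G$ is principal and $C$ is compact, $r\colon C\to r(C)$ has a continuous inverse $\sigma$. On the closed set $s^{-1}(r(C))$, consider the continuous function
$$\beta\longmapsto g\big(\beta\,\sigma(s(\beta))\big).$$
It vanishes off the compact set $SC^{-1}\subset s^{-1}(V)$. By Tietze's theorem and multiplication by a cutoff function, it extends to some $F\in C_c(G)$ vanishing off $s^{-1}(V)$.

For $\gamma\in C$ and $\alpha\in G_z$ we have $F(\alpha\gamma^{-1})=g(\alpha\gamma^{-1}\gamma)=g(\alpha)$, so $F_\gamma=g_z$. Also $F_\gamma=0$ whenever $r(\gamma)\notin V$. Put
$$f(\beta)=\frac{F(\beta)}{\max\{1,\|F_{s(\beta)}\|\}}.$$
Then $f\in C_c(G)$, and $f_\gamma=F_\gamma/\max\{1,\|F_\gamma\|\}$ by (A). This gives (C).

Let $a=f*f^*$. By (B) and (C),
$$\phi(a)=\int|\langle g_z,f_\gamma\rangle|^2\,d\lambda_z(\gamma)\ge\lambda_z(C).$$
On the other hand, for any $x\in X$ and any orthonormal $\xi_1,\dots,\xi_k\in H_x$, Bessel's inequality gives
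$$\sum_{i=1}^k\langle L^x(a)\xi_i,\xi_i\rangle=\int\sum_{i=1}^k|\langle\xi_i,f_\gamma\rangle|^2\,d\lambda_x(\gamma)\le\int\|f_\gamma\|^2\,d\lambda_x(\gamma)\le\mu_x(V).$$

Let $\varepsilon>0$. By (2), when $x=x_n$ with $n$ large, the $\xi_i$ can be chosen so that each term on the left exceeds $\phi(a)-\varepsilon$. Therefore
$$\liminf_n\mu_{x_n}(V)\ge k\,\phi(a)\ge k\,\lambda_z(C).$$
Taking the supremum over $C$ gives $\liminf_n\mu_{x_n}(V)\ge k\,\mu_z(V)$.

### (3)⇒(4)

Take $R=k$.

### (4)⇒(5)

*Step 1: there is an open $V_0\ni z$ with $G_z^{V_0}$ relatively compact.* This is the only use of local closedness.

The orbit $[z]=r(G_z)$ is locally compact and Hausdorff, and $G_z$ is $\sigma$-compact. By Baire's theorem there are a compact $C\subset G_z$ and an open $O\subset X$ with $\emptyset\ne O\cap[z]\subset r(C)$. As $r$ is injective on $G_z$, we get $\emptyset\neq G_z^O\subset C$.

Choose $h\in C_c(G)$ with support $T\subset G^O$ and $h_z\ne0$. Then $V_0=\{u\in X:\|h_u\|>0\}$ is an open neighbourhood of $z$. If $\alpha\in G_z^{V_0}$, there is $\beta\in T$ with $s(\beta)=r(\alpha)$, and then $\beta\alpha\in G_z^O\subset C$. So $G_z^{V_0}$ lies in the compact set $T^{-1}C$. In particular, $\mu_z(V_0)<\infty$.

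*Step 2: choice of $W_m$.* Fix a compatible metric on $X$. Small closed balls about $z$ are compact and contained in $V_0$. Since $\mu_z(V_0)<\infty$, only countably many of the corresponding spheres have positive $\mu_z$-measure. Choose small radii $t_m\downarrow0$ whose spheres are null, and let $B_m$ and $W_m$ be the open and closed balls of radius $t_m$.

We have $0<\mu_z(W_m)<\infty$, where positivity holds because $\lambda_z$ has support $G_z$. Hence (4) gives
$$\liminf_n\mu_{x_n}(W_m)\ge\liminf_n\mu_{x_n}(B_m)\ge R\,\mu_z(B_m)=R\,\mu_z(W_m)>(k-1)\mu_z(W_m).$$

### (5)⇒(1)

**Claim.** *Let $U$ be a compact neighbourhood of $z$ and let $K\subset G$ be compact. For all large $n$, the set $G_{x_n}^U$ cannot be covered by fewer than $k$ sets of the form $K\gamma$ with $\gamma\in G_{x_n}^U$.*

Suppose otherwise. Then there is $l$ with $0\le l\le k-1$ such that, along a subsequence,
$$G_{x_n}^U\subset\bigcup_{i=1}^lK\beta_n^i,\qquad\beta_n^i\in G_{x_n}^U.$$
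Since $U$ is compact, we may also assume that $r(\beta_n^i)\to y_i$ for each $i$.

If $y_i\notin[z]$, then the compact set $r(K\cap G_{y_i})$ does not contain $z$. So we can choose $W=W_m\subset U$ disjoint from these finitely many sets. Then
$$\lambda_{y_i}(K\cap G^W)\le\mu_z(W)\qquad(1\le i\le l).$$
Indeed, the left side is $0$ if $y_i\notin[z]$. If $y_i\in[z]$, it is at most $\mu_{y_i}(W)$, which equals $\mu_z(W)$ by (a).

Along the subsequence, the covering and right invariance give
$$\mu_{x_n}(W)\le\sum_{i=1}^l\lambda_{x_n}(K\beta_n^i\cap G^W)=\sum_{i=1}^l\lambda_{r(\beta_n^i)}(K\cap G^W).$$
Apply (b) to the compact set $K\cap G^W$. The lower limit of the whole sequence is at most the upper limit of a subsequence, so
$$\liminf_n\mu_{x_n}(W)\le\sum_{i=1}^l\lambda_{y_i}(K\cap G^W)\le(k-1)\mu_z(W).$$
This contradicts (5) and proves the Claim.

Now take compact sets $K_1\subset K_2\subset\cdots$ whose interiors cover $G$. Choose $n_1<n_2<\cdots$ so that the conclusion of the Claim holds for $U=W_m$ and $K=K_m$ whenever $n\ge n_m$. For $n_m\le n<n_{m+1}$, we can then choose successively
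$$\gamma_n^j\in G_{x_n}^{W_m}\setminus\bigcup_{i<j}K_m\gamma_n^i\qquad(j=1,\dots,k).$$
For $n<n_1$, put $\gamma_n^j=x_n$.

For all $n\ge n_m$ we have $r(\gamma_n^j)\in W_m$, and $\gamma_n^j(\gamma_n^i)^{-1}\notin K_m$ when $i<j$. The $W_m$ form a base at $z$, and every compact subset of $G$ lies in some $K_m$. So (1) holds, and the theorem is proved. ∎

## 4. Arbitrary orbits

The hypothesis on $[z]$ can be dropped if the measure condition is imposed on all open sets.

**Corollary.** *For every $z\in X$, conditions (1) and (2) are each equivalent to*
$$\liminf_n\mu_{x_n}(V)\ge k\,\mu_z(V)\quad\text{for every open }V\subset X.\tag{3$'$}$$

*Proof.* The arguments above prove (1)⇒(2)⇒(3′) and (5)⇒(1) with no hypothesis on $[z]$. Assume (3′). If $\mu_z$ is finite on some neighbourhood of $z$, then Step 2 with $R=k$ gives (5), and hence (1).

Otherwise, (3′) gives $\mu_{x_n}(U)\to\infty$ for every compact neighbourhood $U$ of $z$. For compact $K$ and $\gamma\in G_{x_n}$, the numbers $\lambda_{x_n}(K\gamma)=\lambda_{r(\gamma)}(K)$ are uniformly bounded by (b). So the Claim holds in this case too. The selection that follows it, applied to any decreasing base of compact neighbourhoods of $z$, gives (1). ∎

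## References

Result numbers for [7] and [9] refer to the arXiv versions.

[1] R. J. Archbold and K. Deicke, *Bounded trace C\*-algebras and integrable actions*, Math. Z. 250 (2005), 393–410.

[2] R. J. Archbold and A. an Huef, *Strength of convergence in the orbit space of a transformation group*, J. Funct. Anal. 235 (2006), 90–121.

[3] R. J. Archbold and A. an Huef, *Strength of convergence and multiplicities in the spectrum of a C\*-dynamical system*, Proc. London Math. Soc. 96 (2008), 545–581.

[4] R. J. Archbold and A. an Huef, *Strength of convergence in non-free transformation groups*, arXiv:1111.4282.

[5] R. J. Archbold, D. W. B. Somerset and J. S. Spielberg, *Upper multiplicity and bounded trace ideals in C\*-algebras*, J. Funct. Anal. 146 (1997), 430–463.

[6] R. J. Archbold and J. S. Spielberg, *Upper and lower multiplicity for irreducible representations of C\*-algebras. II*, J. Operator Theory 36 (1996), 201–231.

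[7] L. O. Clark and A. an Huef, *Principal groupoid C\*-algebras with bounded trace*, Proc. Amer. Math. Soc. 136 (2008), 623–634; arXiv:math/0611251.

[8] R. Hazlewood, *Categorising the operator algebras of groupoids and higher-rank graphs*, PhD thesis, 2013; arXiv:1305.5900.

[9] R. Hazlewood and A. an Huef, *Strength of convergence in the orbit space of a groupoid*, arXiv:1006.3115 (2010).

[10] P. S. Muhly and D. P. Williams, *Continuous trace groupoid C\*-algebras*, Math. Scand. 66 (1990), 231–241.

[11] A. Ramsay, *The Mackey–Glimm dichotomy for foliations and other Polish groupoids*, J. Funct. Anal. 94 (1990), 358–374.
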